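\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\GF}{\mathbb{F}}
\newcommand{\GFbar}{\overline{\mathbb{F}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakC}{\mathfrak{C}}
\newcommand{\frakL}{\mathfrak{L}}
\newcommand{\frakf}{\mathfrak{f}}
\newcommand{\frakl}{\mathfrak{l}}
\newcommand{\wt}{\widetilde}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Weil polynomials of Artin--Schreier curves]
{Weil polynomials of Artin--Schreier curves\\
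in characteristics three, five, and seven}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all of the Weil polynomials of the genus-$6$ curves
$y^7-y=\text{(cubic)}$ and $y^5-y=\text{(quartic)}$, over every finite field
of characteristic $7$ and $5$, respectively. We do the same for two families
of curves of genus $3$ and $4$ in characteristic~$3$, for the members whose
Jacobians have no supersingular factor. In particular, we find exactly which
algebraic integers are cubic exponential sums in characteristic~$7$, and we
show that the number of times each one occurs is given by a class number.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

In characteristic $7$, the Jacobians of the curves $y^7-y=ax^3+bx$ trace out
a curve in a moduli space of dimension~$21$. Thin as this family is, we show
that there is a simple rule that tells which isogeny classes it meets, and
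that the rule is valid over every finite field of characteristic~$7$. We
prove similar results for three other families of Artin--Schreier curves.

These results bear on the problem of recognizing the Weil polynomials of
curves among those of abelian varieties. For genus $2$ the problem was solved
by Howe, Nart, and Ritzenthaler~\cite{HNR}, the supersingular curves in
characteristic $3$ having been treated by Howe~\cite{Howe:SS}. Nart and
Ritzenthaler~\cite{NR} treated supersingular curves of genus $3$ in
characteristic~$2$. In higher genus there are two difficulties. The
principally polarized varieties in an isogeny class need not meet the Torelli
locus (see~\cite{ST} for what is conjectured), and a variety that is
geometrically a Jacobian may be only the quadratic twist of one over the base
field~\cite[Appendix]{Lauter}. We overcome both difficulties for the four
families in Table~\ref{Table:types}.

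\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{|c||c|c|c|c|}
\hline
Type & $r$ & Genus & $(e_1,\ldots,e_r)$ & $(a_1,\ldots,a_{r+2})$\\
\hline\hline
$(7;3)$   & $2$ & $6$ & $(2,4)$     & $(1,1,1,4)$\\ \hline
$(5;4)$   & $3$ & $6$ & $(1,2,3)$   & $(1,1,1,1,1)$\\ \hline
$(3;2,1)$ & $3$ & $3$ & $(0,1,2)$   & $(1,1,1,1,2)$\\ \hline
$(3;2,2)$ & $4$ & $4$ & $(0,1,1,2)$ & $(1,1,1,1,1,1)$\\ \hline
\end{tabular}
\end{center}
\vspace{1ex}
\caption{The four types. The last column is used in
Section~\ref{S:lattices}.}
\label{Table:types}
\end{table}

Let $q=p^n$. We say that $f\in\GF_q(x)$ has \emph{type} $(p;d_1,\ldots,d_k)$
if its geometric poles on $\PP^1$ have orders $d_1,\ldots,d_k$, and we let
$C_f$ be the curve $y^p-y=f$. Put $\zeta=e^{2\pi i/p}$ and $\lambda=\zeta-1$,
and let $v$ be a $p$-adic valuation of $\overline\QQ$ with $v(\lambda)=1$.
For $f$ of one of our types, there is a polynomial
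$P_f=\prod_{i=1}^r(X-\alpha_i)$ with coefficients in $\ZZ[\zeta]$ such that
$$\sum_{x\in\PP^1(\GF_{q^m}),\ f(x)\neq\infty}\zeta^{\Tr f(x)}
   =-(\alpha_1^m+\cdots+\alpha_r^m)\qquad\text{for all $m>0$,}$$
where $\Tr$ is the absolute trace. The Weil polynomial of $C_f$ is the
product of the $p-1$ Galois conjugates of~$P_f$.

Fix a type. We call a polynomial
$$P=X^r-tX^{r-1}+sX^{r-2}-\cdots+(-1)^r\delta\in\ZZ[\zeta][X]$$
\emph{admissible} if its roots have valuations $ne_1,\ldots,ne_r$ and all of
their conjugates have absolute value~$\sqrt q$. We say that $P$ \emph{occurs}
if $P=P_f$ for some $f\in\GF_q(x)$ of the given type. Theorems of Weil and of
Zhu~\cite{Zhu} show that only admissible polynomials occur. Our main result
is the converse.

\begin{theorem}
\label{T:main}
Let $P$ be admissible. All congruences below are modulo~$\lambda$.
\begin{itemize}
\item[(a)] For type $(7;3)$, the polynomial $P$ occurs if and only if
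$t/\lambda^{2n}\equiv 1$, $2$, or $4$.
\item[(b)] For type $(5;4)$, the polynomial $P$ occurs if and only if
$\delta/\sqrt5^{\,3n}\equiv(t/\lambda^n)^2$ and one of the following holds:
\begin{itemize}
\item[(i)] $P$ is irreducible over $\QQ(\zeta)$;
\item[(ii)] $P$ has a root $\alpha\in\QQ(\zeta)$, and if $\pi$ is another root
then $\pi-\alpha$ is divisible by a prime of $\QQ(\zeta,\pi)$ that is fixed by
complex conjugation.
\end{itemize}
\item[(c)] For type $(3;2,1)$, an irreducible $P$ occurs if and only if
$t\equiv1$.
\item[(d)] For type $(3;2,2)$, an irreducible $P$ occurs if and only if both
of the following hold:
\begin{itemize}
\item[(i)] every root of $P$ in $\QQ_3(\zeta)$ of valuation $n$ has norm $q$
over $\QQ_3$;
\item[(ii)] if $\delta/q^2\equiv(-1)^n$, then $t\equiv1$ when $v(s)=n$, and
$t\equiv-1$ when $v(s)>n$.
\end{itemize}
\end{itemize}
\end{theorem}

Lachaud and Wolfmann~\cite{LW} and Katz and Livn\'e~\cite{KL} used elliptic
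curves to find the values of Kloosterman sums in characteristics $2$ and~$3$,
together with their frequencies. We obtain a result of the same kind for
cubic sums in characteristic~$7$.

\begin{theorem}
\label{T:cubic}
Let $q=7^n$, let $\varpi=\zeta+\zeta^{-1}-2$, and let $S\in\ZZ[\varpi]$.
Let $N(S)$ be the number of pairs $(a,b)\in\GF_q^*\times\GF_q$ with
$$\sum_{x\in\GF_q}\zeta^{\Tr(ax^3+bx)}=S.$$
Then $N(S)>0$ if and only if $4q-S^2$ is totally positive and $S/\varpi^n$ is
an algebraic integer congruent to $3$, $5$, or $6$ modulo~$\varpi$. In this
case
$$N(S)=(q-1)\sum_{B}\frac{2h(B)}{w(B)}.$$
Here $\pi$ is a root of $X^2+SX+q$, the sum is over the orders $B$ of
$\QQ(\varpi,\pi)$ that contain $\ZZ[\varpi,\pi/\varpi^n]$, and $h(B)$ and
$w(B)$ are the orders of the Picard group of $B$ and of its group of roots of
unity.
\end{theorem}

\begin{corollary}
\label{C:many}
There is a constant $c$ such that for every power $q$ of $7$, some curve of
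genus $6$ over $\GF_q$ has at least $q+12\sqrt q-cq^{1/3}$ rational points.
\end{corollary}

The general problem remains open in every genus greater than~$2$. Also, parts
(c) and (d) of Theorem~\ref{T:main} say nothing about the reducible
polynomials, which belong to Jacobians with a supersingular factor.

The idea behind the proofs is that $C_f$ is a reduction of the Kummer cover
$y^p=1+\lambda^pf$, as in~\cite{OSS}, and that for our four types the
Jacobians of these Kummer covers are dense in a ball quotient. The density
was discovered by Shimura~\cite{Shimura}, and de Jong and Noot~\cite{dJN}
used it to produce Jacobians with complex multiplication. Li, Mantovan,
Pries, and Tang~\cite{LMPT} used the reductions of such families at primes of
good reduction to realize Newton polygons. We work at the wild prime instead.
We show that the Jacobians there have canonical lifts, and we describe them
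by lattices, as Deligne~\cite{Deligne} and Howe~\cite{Howe:TAMS} did for
ordinary varieties. The lifts are modeled on those of
Moonen~\cite{Moonen:ST}, who treats unramified primes; for $\mu$-ordinary
groups at ramified primes, see~\cite{BH}. Finally, we identify the quadratic
twist by means of congruences.

Section~\ref{S:basic} contains the facts we need about the curves~$C_f$, and
Section~\ref{S:lattices} concerns their complex counterparts. In
Section~\ref{S:lifts} we construct the canonical lifts. We prove
Theorem~\ref{T:main} in Section~\ref{S:Weil}, and Theorem~\ref{T:cubic} and
its corollary in Section~\ref{S:cubic}.

\subsubsection*{Notation}
We set $E=\QQ(\zeta)$ and $\calO=\ZZ[\zeta]$, and we write $E_\lambda$ and
$\calO_\lambda$ for their completions. For $0<j<p$ we let $\sigma_j$ be the
embedding $\zeta\mapsto\zeta^j$ of~$E$. A superscript $+$ denotes the subring
fixed by complex conjugation. For $p\le7$ the field $E$ has class number~$1$
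and $E^+$ has narrow class number~$1$. We identify $\overline\QQ_p$ with
$\CC$, compatibly with~$v$. We set $P^-(X)=(-1)^rP(-X)$.

\section{Basic facts about the four families}
\label{S:basic}

An \emph{$\calO$-variety} is an abelian variety with an action of~$\calO$.
We require a polarization of an $\calO$-variety to be invariant
under~$\zeta$. A generator of the Galois group of $C_f\to\PP^1$ makes
$\Jac C_f$ an $\calO$-variety, and we choose the generator for which the
characteristic polynomial of Frobenius over $E$ is~$P_f$. The other
generators correspond to the functions $cf$ with $c\in\GF_p^*$.

Let $W$ be the ring of Witt vectors of~$\GF_q$. The contravariant Dieudonn\'e
module $M$ of an $\calO$-variety over $\GF_q$ is free over the discrete
valuation ring~$W[\zeta]$. We call the variety \emph{$\calO$-ordinary} if $M$
is a direct sum of $W[\zeta]$-submodules $M_e$ with $FM_e=\lambda^eM_e$.

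\begin{lemma}
\label{L:ordinary}
If $f$ has one of the types in Table~{\rm\ref{Table:types}}, then $P_f$ is
admissible and $\Jac C_f$ is $\calO$-ordinary.
\end{lemma}

\begin{proof}
If $f$ has $k$ poles and their orders $d_i$ all divide $p-1$, then
by~\cite{Zhu} the numbers $v(\alpha)/v(q)$, for $\alpha$ a root of $P_f$, are
$0$ and $1$ (each $k-1$ times) and the fractions $j/d_i$ with $0<j<d_i$. Thus
$P_f$ is admissible, and the slopes of $F$ on $M$, measured by $v$, are
the~$e_i$.

Next we compute the elementary divisors of~$F$. Up to a Frobenius twist,
$M/FM$ is the space of holomorphic differentials on~$C_f$. Write a
differential as $\sum_{j<p}y^j\omega_j$, with the $\omega_j$ differentials
on~$\PP^1$. Above a pole of $f$ the terms have distinct valuations. So the
sum is holomorphic if and only if each $\omega_j$ has a pole of order at most
$\lceil(p-1-j)d_i/p\rceil$ at the $i$th pole of~$f$, and no other poles. For
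$j=0,\ldots,p-2$, the spaces of such $\omega_j$ have dimensions
$$(2,2,1,1,0,0),\qquad(3,2,1,0),\qquad(2,1),\qquad(3,1)$$
for the four types. The kernel of $\lambda^m$ consists of the differentials
of degree less than $m$ in~$y$. It follows that the elementary divisors of
$F$ are the~$\lambda^{e_i}$.

We finish with the usual Hodge--Newton argument. The semilinear operator
$\lambda^{-e_1}F$ preserves~$M$, so $M$ is the direct sum of a part on which
it is bijective and a part on which it is topologically nilpotent. The first
part is~$M_{e_1}$. On the second part the slopes of $F$ again agree with the
valuations of its elementary divisors, and we repeat the argument.
\end{proof}

\begin{lemma}
\label{L:congruences}
Let $t$ and $\delta$ be the sum and the product of the roots of~$P_f$.
\begin{itemize}
\item[(a)] For type $(7;3)$, the number $t/\lambda^{2n}$ is a nonzero square
modulo~$\lambda$.
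\item[(b)] For type $(5;4)$, we have
$\delta/\sqrt5^{\,3n}\equiv(t/\lambda^n)^2\bmod\lambda$.
\item[(c)] When $p=3$, we have $t\equiv1\bmod\lambda$ if the poles of $f$ are
rational over~$\GF_q$, and $t\equiv-1\bmod\lambda$ if they are not.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (c) holds because $-t$ is a sum of $q-1$ powers of $\zeta$ in the
first case and of $q+1$ powers of $\zeta$ in the second.

For (a) and (b) we may assume that $f$ is a polynomial of degree~$d$. Let $a$
be its leading coefficient, and let $e=(p-1)/d$. Put $\psi(y)=\zeta^{\Tr y}$,
and let $\omega$ be the Teichm\"uller character. Let $s(k)$ be the sum of the
base-$p$ digits of~$k$, and let $\rho(k)$ be the product of their factorials.
Stickelberger's congruence says that
$$\psi(y)=\sum_{k=0}^{q-1}c_k\,\omega(y)^k,\qquad\text{with}\quad
  c_k\equiv\lambda^{s(k)}/\rho(k)\bmod\lambda^{s(k)+1}.$$
We apply this to each nonconstant term of $f$ and sum over~$x$. Apart from a
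multiple of~$q$, the terms that survive are indexed by the tuples
$(k_1,\ldots,k_d)$ for which $\sum jk_j$ is a positive multiple of~$q-1$.
For such a tuple,
$$n(p-1)\le s\Big(\sum jk_j\Big)\le\sum j\,s(k_j)\le d\sum s(k_j).$$
So the term has valuation at least $ne$, with equality only if $k_j=0$ for
$j<d$ and $k_d=(q-1)/d$. Therefore
\begin{equation}
\label{EQ:stick}
t/\lambda^{ne}\equiv N_{\GF_q/\GF_p}(a)^e/(e!)^n\bmod\lambda.
\end{equation}
Since $2$ is a square modulo $7$, this proves~(a).

For (b), translate $x$ so that $f=ax^4+b_2x^2+b_1x+b_0$. The number $-\delta$
is the coefficient of $T^3$ in the $L$-function of~$f$. Thus it is the sum of
$\psi(f(x_1)+f(x_2)+f(x_3))$ over the monic cubics $\prod(x-x_i)$
in~$\GF_q[x]$. In terms of the elementary symmetric functions $u_1,u_2,u_3$
of the~$x_i$, we have
$$x_1^4+x_2^4+x_3^4=u_1^4-4u_1^2u_2+2u_2^2+4u_1u_3.$$
Summing over $u_3$ forces $u_1=0$. What remains is a quadratic Gauss sum, and
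$$-\delta=q\sum_{u_2}\psi(2au_2^2-2b_2u_2+3b_0)
  =q\,\zeta^m\chi(2a)(-1)^{n-1}\sqrt5^{\,n}$$
for some~$m$, where $\chi$ is the quadratic character of~$\GF_q$. Since
$\chi(2)=(-1)^n$, we get
$\delta/\sqrt5^{\,3n}\equiv\chi(a)\equiv N_{\GF_q/\GF_5}(a)^2$. Now (b)
follows from~\eqref{EQ:stick}.
\end{proof}

\begin{remark}
The valuations of the roots of a factor of an admissible polynomial are
symmetric about $v(q)/2$. Therefore one irreducible factor accounts for both
$e_1$ and~$e_r$, and all other factors are supersingular. In particular, an
admissible polynomial of type $(7;3)$ is irreducible, and a reducible one of
type $(5;4)$ is a linear polynomial times an irreducible quadratic.
\end{remark}

\section{Hermitian lattices and cyclic covers of the complex line}
\label{S:lattices}

Let $\theta$ be a purely imaginary generator of the different of~$E$. If $A$
is a polarized complex $\calO$-variety, its Riemann form is
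$\Tr_{E/\QQ}(h/\theta)$ for a unique Hermitian form $h$ on $H_1(A,\ZZ)$, and
the polarization is principal exactly when $h$ is unimodular. Let $n_j$ be
the multiplicity of $\sigma_j$ in the tangent space of~$A$. The units of
$E^+$ take all possible signs, so we can choose $\theta$, once and for all,
so that $h$ has signature $(n_j,n_{p-j})$ at $\sigma_j$ whenever $j>p/2$.

Fix a type, and consider the complex curves
\begin{equation}
\label{EQ:kummer}
y^p=(x-x_1)^{a_1}\cdots(x-x_{r+2})^{a_{r+2}},
\end{equation}
with distinct $x_i$ and with the $a_i$ as in Table~\ref{Table:types}. For a
suitable generator of the Galois group, the Chevalley--Weil formula shows
that their Jacobians have $n_j=-1+\sum_i\{ja_i/p\}$, where the braces denote
the fractional part. For the four types these multiplicities are
$(0,0,1,1,2,2)$, $(0,1,2,3)$, $(1,2)$, and $(1,3)$. In every case,
\begin{equation}
\label{EQ:signature}
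n_j=\#\{i: j+e_i\ge p\}.
\end{equation}

Let $\Lambda$ be the Hermitian lattice of one of these Jacobians. It has
signature $(r-1,1)$ at one real place of~$E^+$, and it is positive definite
at the others. Its determinant is thus a unit that is negative at exactly one
real place. Since $E/E^+$ ramifies at no finite prime except the one
above~$p$, the product formula for norm residue symbols shows that
\begin{equation}
\label{EQ:det}
\text{$\det\Lambda$ is not a norm from $E_\lambda$.}
\end{equation}
Note that a unit of $E_\lambda^+$ is a norm if and only if it is a square
modulo~$\lambda$.

\begin{lemma}
\label{L:unique}
Every unimodular Hermitian $\calO$-lattice $\Lambda'$ with the same
signatures as $\Lambda$ is isometric to~$\Lambda$.
\end{lemma}

\begin{proof}
The two determinants differ by a totally positive unit, which is a square.
So we may assume that the lattices lie in the same Hermitian space. No prime
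above $2$ ramifies in $E/E^+$, so by~\cite{Jacobowitz} the two lattices are
locally isometric and locally diagonalizable. Write $\Lambda'=u\Lambda$, with
$u$ in the finite adelic unitary group. The ideal generated by $\det u$ has
the form $\mathfrak b/\overline{\mathfrak b}$, and $\mathfrak b$ is
principal. Every local unit of norm $1$ is the determinant of a local
automorphism of~$\Lambda$. So after multiplying $u$ by a global isometry on
the left and by an element of the stabilizer of $\Lambda$ on the right, we
may assume that $\det u=1$. The space is indefinite, and the lemma follows
from strong approximation for the special unitary group.
\end{proof}

\begin{lemma}[Shimura]
\label{L:torelli}
A principally polarized complex $\calO$-variety that
satisfies~\eqref{EQ:signature} lies in the closure of the Torelli locus.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:unique}, all such varieties are parametrized by one complex
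ball of dimension~$r-1$. They therefore form an irreducible subvariety of
dimension $r-1$ of the moduli space of principally polarized varieties. The
curves~\eqref{EQ:kummer} have $r-1$ moduli, so by Torelli's theorem their
Jacobians are dense in this subvariety.
\end{proof}

\begin{remark}
Moonen~\cite{Moonen:special} showed that only two other families of cyclic
covers of $\PP^1$ of odd prime degree have this density property. They
correspond to the types $(3;1,1)$ and $(5;3)$, which give Kloosterman sums
and supersingular curves.
\end{remark}

If $K$ is a product of CM fields containing $E$ and $b$ is a unit of~$K^+$,
we let $h_b$ be the Hermitian form $\Tr_{K/E}(bx\overline y)$ on~$K$. We use
the same notation locally.

\begin{lemma}
\label{L:idele}
Let $K$ be a CM field containing~$E$, let $V$ be a Hermitian space over~$E$,
and let $\beta$ be an id\`ele of $K^+$ such that $h_\beta$ is isometric to
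$V$ at every place of~$E^+$. Then $\beta=bz\overline z$ for some $b\in K^+$
and some id\`ele $z$ of~$K$.
\end{lemma}

\begin{proof}
Let $\chi_E$ be the quadratic id\`ele class character of $E/E^+$. Since
$K=K^+E$, the character of $K/K^+$ is $\chi_E\circ N_{K^+/E^+}$. The
determinant of $h_\beta$ is $N_{K^+/E^+}(\beta)\Delta$, where $\Delta$ is the
discriminant of a basis for $K^+$ over~$E^+$. So the character of $K/K^+$
takes the value $\chi_E(\det V/\Delta)=1$ on~$\beta$.
\end{proof}

\section{Canonical lifts}
\label{S:lifts}

Let $P$ be a squarefree admissible polynomial, let $K=E[X]/(P)$, and let
$\pi$ be the image of~$X$. Then $K$ is a product of CM fields, and
$\pi\overline\pi=q$. We write $K\otimes\QQ_p=\prod_eK_e$, where $K_e$ is the
product of the completions in which $\pi$ has valuation~$ne$.

Each homomorphism $\varphi\colon K\to\CC$ has two invariants $j$ and~$e$,
defined by $\varphi|_E=\sigma_j$ and $v(\varphi(\pi))=ne$. Complex
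conjugation takes $(j,e)$ to $(p-j,\,p-1-e)$, so
$$\Phi=\{\varphi: j+e\ge p\}$$
is a CM type, and its multiplicities are given by~\eqref{EQ:signature}. The
form $h_b$ gives a polarization on a complex torus of type $\Phi$ exactly
when, for every $\varphi\in\Phi$, the sign of $\varphi(b)$ is that
of~$j-p/2$. We call such a $b$ \emph{$\Phi$-positive}.

Let $\calA(P)$ be the groupoid of principally polarized $\calO$-ordinary
varieties over $\GF_q$ whose Frobenius has characteristic polynomial $P$
over~$E$. Let $\calL(P)$ be the groupoid of pairs $(I,b)$, where
\begin{itemize}
\item $I\subset K$ is a lattice stable under $\calO[\pi,\overline\pi]$;
\item $I\otimes\ZZ_p=\bigoplus_eI_e$, with $I_e\subset K_e$ and
$\pi I_e=\lambda^{ne}I_e$; and
\item $b\in K^+$ is $\Phi$-positive, and $I$ is unimodular for~$h_b$.
\end{itemize}
The morphisms in $\calL(P)$ are the $K$-linear isometries. By
Lemma~\ref{L:unique}, each $(I,h_b)$ is isometric to~$\Lambda$.

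\begin{theorem}
\label{T:lift}
Every $A$ in $\calA(P)$ has a functorial lift $\wt A$ to $W[\zeta]$, and
$A\mapsto H_1(\wt A(\CC),\ZZ)$ is an equivalence from $\calA(P)$
to~$\calL(P)$.
\end{theorem}

\begin{proof}
We use the following fact~\cite[\S3.7]{CCO}. For every set of embeddings
of~$E_\lambda$, there is a $p$-divisible group over $\ZZ_p[\zeta]$ of
height~$p-1$, with an action of~$\calO_\lambda$, whose tangent space contains
exactly these embeddings; and this group is unique up to unramified twist.
Let $\wt X_e$ be such a group for the set $\{\sigma_j:j+e\ge p\}$. Its special
fiber $X_e$ has dimension~$e$, so the Frobenius of $X_e$ is an element
$\pi_e\in\calO_\lambda$ of valuation~$e$.

Let $A$ be an $\calO$-ordinary variety. The operator $\lambda^{-e}F$ is
bijective on~$M_e$, so over $\GFbar_q$ this module has a basis of fixed
vectors. It follows that
$$A[p^\infty]=\bigoplus_eX_e\otimes_{\calO_\lambda}U_e,\qquad\text{where}
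\quad U_e=\Hom_{\calO,\GFbar_q}(X_e,A[p^\infty]).$$
Here $U_e$ is a free $\calO_\lambda$-module, on which the Frobenius element
of the Galois group of $\GF_q$ acts as $\pi/\pi_e^n$. We lift $A[p^\infty]$ to
\begin{equation}
\label{EQ:lift}
\bigoplus_e\wt X_e\otimes_{\calO_\lambda}U_e.
\end{equation}
Every $\calO$-linear homomorphism between such groups over $\GF_q$ comes from
maps of the~$U_e$, and therefore lifts. The dual of $\wt X_e$, with the
conjugate action of~$\calO$, is an unramified twist of $\wt X_{p-1-e}$, so
lifting commutes with duality, and polarizations lift. By the Serre--Tate
theorem and Grothendieck's algebraization theorem we obtain an abelian
scheme~$\wt A$, functorial in~$A$.

Suppose the Frobenius of $A$ has characteristic polynomial~$P$. Then $K$ acts
on $\wt A$ up to isogeny, and~\eqref{EQ:lift} shows that the CM type
is~$\Phi$. Let $I=H_1(\wt A(\CC),\ZZ)$. We have $I\otimes\ZZ_\ell=T_\ell A$
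for $\ell\neq p$, and $I_e=T_p\wt X_e\otimes U_e$. So we get a functor
$\calA(P)\to\calL(P)$. It is fully faithful, because an isomorphism of
complex fibers that commutes with $\pi$ reduces to an isomorphism over
$\GFbar_q$ that commutes with Frobenius.

It remains to show that every $(I,b)$ arises. The field factors of $K$ are
totally imaginary, and their local degrees at $p$ are multiples of~$p-1$.
They therefore split the division algebras that Honda--Tate
theory~\cite{Tate} attaches to~$\pi$. Thus there is an abelian variety $A_0$
over $\GF_q$ of dimension $[K:\QQ]/2$, with an action of the maximal order
$\calO_K$ under which $\pi$ is the Frobenius. By the Dieudonn\'e--Manin
classification, $A_0[p^\infty]$ is isogenous to a group
$\bigoplus X_e\otimes U_e$ in which the $U_e$ are $\calO_K$-modules. So we
may assume that $A_0$ is $\calO$-ordinary.

Identify the rational homology of $\wt A_0$ with~$K$. The lattice $I$ gives
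Galois-stable lattices in the rational Tate modules of $A_0$ and in the
spaces $U_e\otimes\QQ$. These define an $\calO$-ordinary variety $A$
isogenous to~$A_0$, whose lift has homology~$I$. The form $h_b$ gives a
principal polarization of the geometric generic fiber of~$\wt A$. Its
reduction is defined over~$\GF_q$, because its Rosati involution takes $\pi$
to~$q/\pi$.
\end{proof}

\begin{theorem}
\label{T:jacobian}
Let $A$ be an object of $\calA(P)$ that is geometrically indecomposable as a
polarized variety. Then $A$ or its quadratic twist is isomorphic to
$\Jac C_f$ for some $f\in\GF_q(x)$ of the given type. In particular, $P$ or
$P^-$ occurs.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:torelli}, the generic fiber of $\wt A$ lies in the closure of
the Torelli locus. The Torelli morphism on curves of compact type is proper
over~$\ZZ$, so $A$ is geometrically the Jacobian of a curve of compact type.
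Since $A$ is indecomposable, this curve is smooth.

By~\cite[Appendix]{Lauter}, the curve has a model $C$ over $\GF_q$ whose
Jacobian is $A$ or its quadratic twist, and one of $\pm\zeta$ comes from an
automorphism of~$C$. Since $(\pm\zeta)^{p+1}=\zeta$, the automorphism $\zeta$
itself comes from~$C$. It has no eigenvalue~$1$ on the Tate module, so the
quotient curve is~$\PP^1$. Thus $C=C_f$ for a function $f$ whose pole orders
$d_1,\ldots,d_k$ are prime to~$p$, and we can scale $f$ so that the actions
of $\calO$ agree.

The $p$-rank of $C_f$ is $(k-1)(p-1)$, so $k-1$ is the number of $i$ with
$e_i=0$. The Riemann--Hurwitz formula gives $\sum(d_i+1)=r+2$. In each of the
four cases these conditions determine the~$d_i$.
\end{proof}

\begin{lemma}
\label{L:indecomposable}
Let $A\in\calA(P)$ correspond to $(I,b)$. If $P$ is irreducible, then $A$ is
geometrically indecomposable. The same is true if $K=E\times K'$ for a field
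$K'$ and $I\cap E$ is not unimodular.
\end{lemma}

\begin{proof}
The automorphism $\zeta$ permutes the indecomposable factors of $A$
over~$\GFbar_q$. An orbit of length $p$ would give $\zeta$ an eigenvalue~$1$,
so each factor is an $\calO$-variety. Since $M_{e_1}$ has rank~$1$, exactly
one factor $A'$ has $e_1$ as a slope. This factor is defined over~$\GF_q$, so
it is stable under~$\pi$ and corresponds to an ideal of~$K$. If $K$ is a
field, then $A'=A$. If $K=E\times K'$ and $A'\ne A$, then $I$ is the
orthogonal sum of $I\cap E$ and $I\cap K'$, so $I\cap E$ is unimodular.
\end{proof}

\section{Weil polynomials of the four families}
\label{S:Weil}

We must now decide when $\calL(P)$ has suitable objects.

\begin{lemma}
\label{L:irreducible}
Let $P$ be admissible and irreducible. For the first three types, $\calL(P)$
is nonempty. For type $(3;2,2)$, it is nonempty if and only if condition
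{\rm(d)(i)} of Theorem~{\rm\ref{T:main}} holds, and for each of its objects
the quadratic plane $I_1/\lambda I_1$ is anisotropic.
\end{lemma}

\begin{proof}
We look for an id\`ele $\beta$ of $K^+$ that is $\Phi$-positive, makes
$\calO_K$ unimodular at every finite place, and makes $h_\beta$ everywhere
isometric to $\Lambda\otimes\QQ$. Given such a $\beta$, we can write
$\beta=bz\overline z$ by Lemma~\ref{L:idele}, and then $(z\calO_K,b)$ is an
object of~$\calL(P)$.

At the infinite places we take any $\Phi$-positive element. Away from $p$ we
have $\calO_K=\calO_{K^+}\otimes_{\calO^+}\calO$, and we take a generator of
the inverse different of $K^+/E^+$. This works because at an unramified place
all unimodular lattices of the same rank are isometric.

At $p$, complex conjugation exchanges $K_{e_1}$ and $K_{e_r}$, each of which
is a copy of~$E_\lambda$. On their product we take $\beta=1$, which gives a
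unimodular hyperbolic plane, of determinant~$-1$. By~\eqref{EQ:det}, we need
the total determinant to be a nonsquare modulo~$\lambda$. For type $(7;3)$ we
are done, because $-1$ is a nonsquare modulo~$7$. When $r=3$ there is one
more factor~$E_\lambda$, on which we take $\beta$ to be a unit in the
required square class.

For type $(3;2,2)$ we need the form on $K_1$ to have determinant~$1$. This
says that the form is anisotropic, or equivalently that a unimodular lattice
in it has anisotropic reduction. By Lemma~\ref{L:unique} the same is true for
every object of~$\calL(P)$. Now $K_1=K_1^+\otimes E_\lambda$, and there are
four possibilities for the quadratic $\QQ_3$-algebra~$K_1^+$.
\begin{itemize}
\item If $K_1^+=\QQ_3\times\QQ_3$, we can take $\beta=(1,1)$ or
$\beta=(-1,-1)$.
\item If $K_1^+=\QQ_3(\sqrt3)$, then $K_1/E_\lambda$ is unramified, and
$\beta=1$ gives a unimodular lattice whose reduction is twice the norm form
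of~$\GF_9$.
\item If $K_1^+=\QQ_3(\sqrt{-1})$, then $K_1/E_\lambda$ is again unramified,
and a unit $\beta$ gives a unimodular lattice whose reduction is
$\Tr_{\GF_9/\GF_3}(\beta x^2)$. Both determinants arise as $\beta$ varies.
\item If $K_1^+=\QQ_3(\sqrt{-3})$, then $K_1$ is a product of two copies of
$E_\lambda$ that are exchanged by conjugation, and every $h_\beta$ is
isotropic.
\end{itemize}
The last case is exactly the one in which $P$ has a root $\alpha\in E_\lambda$
of valuation $n$ with $\alpha\overline\alpha\neq q$.
\end{proof}

\begin{lemma}
\label{L:reducible}
Let $P$ be a reducible admissible polynomial of type $(5;4)$. If $\calL(P)$
is nonempty, then condition {\rm(b)(ii)} of Theorem~{\rm\ref{T:main}} holds.
If that condition holds, then $\calA(P)$ has a geometrically indecomposable
object.
\end{lemma}

\begin{proof}
Write $K=E\times K'$ and $\pi=(\alpha,\pi')$. Let $(I,b)$ be an object
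of~$\calL(P)$. Then $I\cap E$ is generated by a vector whose Hermitian norm
$c$ is totally positive. If $I'=I\cap K'$, then $I'^{\vee}/I'$ is isomorphic
to $\calO/c$, and $\pi'$ acts on it as~$\alpha$.

At $\lambda$ the space $K'$ is a hyperbolic plane, and $-1$ is a square
modulo~$5$. So~\eqref{EQ:det} shows that $c$ is not a norm from~$E_\lambda$.
By the product formula, $c$ has odd valuation at some prime $\frakl$ of $E^+$
that is inert in~$E$. The plane $K'$ is then anisotropic at~$\frakl$, so every
prime of $K'$ above $\frakl$ is fixed by conjugation. One of these primes
divides $\pi'-\alpha$, because $\pi'-\alpha$ kills $I'^{\vee}/I'$.

Conversely, suppose $\frakL=\overline\frakL$ divides $\pi'-\alpha$. The two
primes of $K'$ above $5$ are exchanged by conjugation, so $\frakL$ is prime
to~$5$ and is inert over~$K'^+$. Therefore the prime $\frakl$ of $E^+$ below
$\frakL$ is inert in~$E$, and $\calO_{K'}/\frakL=\calO/\frakl$. Let $c$ be a
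totally positive generator of~$\frakl$. By the product formula, $c$ is not a
norm from~$E_\lambda$. Let $V$ be the orthogonal complement of a vector of
norm $c$ in $\Lambda\otimes\QQ$. Then $V$ is hyperbolic at every finite place
except~$\frakl$.

Choose a $\Phi$-positive id\`ele $\beta$ of $K'^+$ for which the dual of
$\calO_{K'}$ is~$\frakL^{-1}$. Then $h_\beta$ is everywhere isometric to~$V$.
By Lemma~\ref{L:idele} there is a fractional ideal $I'$ of $K'$, with a
$\Phi$-positive form, such that $I'^{\vee}=\frakL^{-1}I'$. The discriminant
modules of $I'$ and of $(\calO,h_c)$ are Hermitian lines over the finite
field $\calO/\frakl$, so they are anti-isometric. On both of them $\pi$ acts
as $\alpha$ and $\overline\pi$ acts as~$\overline\alpha$. Gluing the two
lattices gives an object of $\calL(P)$ for which $I\cap E$ is not unimodular,
and we apply Theorem~\ref{T:lift} and Lemma~\ref{L:indecomposable}.
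\end{proof}

For type $(3;2,2)$ we need to read off from the lattice whether the poles
of $f$ are rational. Since $\pi\overline\pi=(\lambda\overline\lambda)^n$, the
element $\pi/\lambda^n$ induces an isometry $\gamma$ of the anisotropic plane
$I_1/\lambda I_1$ over~$\GF_3$. This plane has four lines. Two are spanned by
vectors of norm~$1$, and two by vectors of norm~$-1$.

\begin{lemma}
\label{L:poles}
There is a constant $\kappa\in\{\pm1\}$ with the following property. If $f$
has type $(3;2,2)$ and $P_f$ is irreducible, then the poles of $f$ are
rational if and only if $\gamma$ fixes both lines of norm~$\kappa$.
\end{lemma}

\begin{proof}
Let $D$ be a complex curve~\eqref{EQ:kummer} with all six exponents equal
to~$1$, and let $Q_1,\ldots,Q_6$ be its ramification points. Their
differences identify the group $(\Jac D)[\lambda]\cong\Lambda/\lambda\Lambda$
with
$$\{x\in\GF_3^6:x_1+\cdots+x_6=0\}/\langle(1,\ldots,1)\rangle.$$
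The quadratic form on this space induced by the Hermitian form is locally
constant on the connected space of ordered branch points. It is therefore
independent of $D$ and invariant under~$S_6$. The representation of $S_6$ is
absolutely irreducible, so the form is $\pm\sum x_i^2$. We let $\kappa$ be its
value on $Q_1-Q_2$.

Now let $A=\Jac C_f$. The geometric generic fiber of $\wt A$ is
indecomposable, so by Lemma~\ref{L:torelli} it is the Jacobian of a smooth
curve~$D$. By~\eqref{EQ:signature}, this curve is of the kind just
considered, and by Torelli's theorem it has good reduction~$C_f$. Neither
curve is hyperelliptic, because both are trigonal of genus~$4$. So Torelli's
theorem also gives a semilinear action on $D$ of the absolute Galois group
of~$W[\zeta][1/3]$. This action is compatible with reduction, and up to sign
it is compatible with the action on~$\wt A$.

The fixed scheme of $\zeta$ on $C_f$ has length $3$ above each pole of~$f$, so
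three of the $Q_i$ reduce to each pole. The differences within these two
triples span a $3$-dimensional subspace of $\wt A[\lambda]$ that reduces
to~$0$. This subspace must be the connected part
$(I_1\oplus I_2)/\lambda$, and its quotient by its radical is
$I_1/\lambda I_1$. The two triples give two different lines of norm $\kappa$
in this quotient. Thus we have a Galois-equivariant bijection between the
poles and the lines of norm~$\kappa$. Finally,~\eqref{EQ:lift} shows that a
Frobenius element of the Galois group acts on $I_1$ as a scalar multiple
of~$\pi/\lambda^n$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{T:main}}]
If a squarefree $P$ occurs, then $\calL(P)$ is nonempty, by
Lemma~\ref{L:ordinary} and Theorem~\ref{T:lift}.

\emph{Statements {\rm(a)}, {\rm(b)}, and {\rm(c)}.}
The congruences are necessary by Lemma~\ref{L:congruences}; for (c), note
that poles of different orders are rational. Condition (b)(ii) is necessary
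for reducible $P$ by Lemma~\ref{L:reducible}.

Conversely, suppose $P$ satisfies the stated conditions. By
Lemmas~\ref{L:indecomposable}, \ref{L:irreducible}, and~\ref{L:reducible},
there is a geometrically indecomposable variety in~$\calA(P)$. By
Theorem~\ref{T:jacobian}, either $P$ or $P^-$ occurs. Passing from $P$ to
$P^-$ replaces $t$ with $-t$ and $\delta$ with $(-1)^r\delta$. In each case
this destroys the congruence, so $P^-$ does not occur, and $P$ does.

\emph{Statement {\rm(d)}.}
Condition (i) is necessary by Lemma~\ref{L:irreducible}. Assume that it
holds. Then $\calL(P)$ is nonempty, and each of its objects gives a function
$f$ with $P_f\in\{P,P^-\}$. The lattice of $\Jac C_f$ is the given one, with
$\pi$ possibly replaced by $-\pi$, and this does not change the action of
$\gamma$ on lines.

Let $\alpha_1,\ldots,\alpha_4$ be the roots of~$P$, in order of valuation.
Then $\alpha_1$ is a unit of $E_\lambda$ and $\alpha_4=q/\overline\alpha_1$.
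The eigenvalues of $\gamma$ are the reductions of $\alpha_2/\lambda^n$ and
$\alpha_3/\lambda^n$. Since $\lambda^2=-3\zeta$, we find that
$$\det\gamma\equiv(-1)^n\delta/q^2\qquad\text{and}\qquad
  \Tr\gamma\equiv\pm s/\lambda^n\pmod\lambda.$$
The isometry group of the anisotropic plane is dihedral of order~$8$, so
there are three cases.

If $\det\gamma=1$ and $v(s)=n$, then $\gamma=\pm1$. By Lemma~\ref{L:poles},
every $f$ with $P_f\in\{P,P^-\}$ has rational poles. By
Lemma~\ref{L:congruences}(c), the one of $P$ and $P^-$ that occurs is the one
with $t\equiv1$.

If $\det\gamma=1$ and $v(s)>n$, then $\gamma$ has order $4$ and fixes no line.
The poles are never rational, and the polynomial that occurs is the one
with~$t\equiv-1$.

If $\det\gamma=-1$, then $\gamma$ has eigenvalues $1$ and $-1$, and its two
eigenlines are the only lines it fixes. By Hensel's lemma and condition~(i),
we have $K_1^+=\QQ_3\times\QQ_3$. The two choices $\beta=\pm(1,1)$ in the
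proof of Lemma~\ref{L:irreducible} give two objects of~$\calL(P)$. In one the
eigenlines have norm~$1$, and in the other they have norm~$-1$. By
Lemma~\ref{L:poles}, one of the resulting functions has rational poles and
the other does not. By Lemma~\ref{L:congruences}(c), both $P$ and $P^-$ occur.
\end{proof}

\section{Cubic exponential sums in characteristic seven}
\label{S:cubic}

The \emph{mass} of a groupoid is the number of its isomorphism classes, each
weighted by the reciprocal of the order of its automorphism group.

\begin{proof}[Proof of Theorem~{\rm\ref{T:cubic}}]
After a change of variable, a function of type $(7;3)$ has the form
$f=ax^3+bx+c$. Let $S(a,b)$ be the sum in the theorem. It is real and
nonzero, and the relation $t=\delta\overline t/q$ between the coefficients of
an admissible quadratic shows that
$$P_f=X^2+\zeta^{\Tr c}S(a,b)X+\zeta^{2\Tr c}q.$$
Let $P=X^2+SX+q$. Then $P_f=P$ if and only if $\Tr c=0$ and $S(a,b)=S$. Since
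$\varpi=\lambda^2/\zeta$ and $t=-S$, the first statement of the theorem
follows from Theorem~\ref{T:main}(a).

Suppose $N(S)>0$. The isomorphisms between the curves $C_f$ that commute with
$\zeta$ are the maps $(x,y)\mapsto(ux,y+k)$, with $u\in\GF_q^*$ and
$k\in\GF_q$. So the curves with $P_f=P$ have mass $N(S)/(7(q-1))$. Since
$P^-$ does not occur, none of them is hyperelliptic, and
Theorem~\ref{T:jacobian} shows that every object of $\calA(P)$ is the
Jacobian of one of them. By Torelli's theorem and Theorem~\ref{T:lift},
\begin{equation}
\label{EQ:mass}
N(S)=14(q-1)\cdot\operatorname{mass}\calL(P).
\end{equation}

Let $L=E^+(\pi)$, so that $K=LE$ is biquadratic over~$E^+$, with intermediate
fields $L$, $E$, and~$K^+$. For $(I,b)$ in $\calL(P)$, the multiplier ring $R$
of $I$ is a quadratic $\calO$-order that contains~$\pi$, is maximal at~$7$,
and is stable under conjugation. These orders correspond bijectively to the
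orders $B$ in the theorem, by the rule that $R=B\otimes_{\calO^+}\calO$ away
from~$7$. The lattice $I$ is invertible over~$R$, because $R$ is quadratic.
Each $R$ arises: since $R^+$ is locally monogenic over~$\calO^+$, the proof of
Lemma~\ref{L:irreducible} applies with $R$ in place of~$\calO_K$.

The isomorphism classes with multiplier ring $R$ form a torsor under the
group $\frakC(R)$ of pairs $(J,c)$, where $J$ is an invertible $R$-ideal,
$c\in K^+$ is totally positive, and $J\overline J=cR$, modulo the pairs
$(xR,x\overline x)$. Each object has $w(R)$ automorphisms. So $R$ contributes
$m(R)=\#\frakC(R)/w(R)$ to the mass.

First take $R=\calO_K$. The extension $K/K^+$ is unramified at all finite
primes, so there is an exact sequence
$$1\to U/N(\calO_K^*)\to\frakC(\calO_K)\to\Cl(K)\to\Cl^{\rm nar}(K^+)
  \to\ZZ/2\ZZ\to0,$$
where $U$ is the group of totally positive units of~$K^+$. It follows that
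$m(\calO_K)=2\mu(K)$, where for a CM field we let $\mu$ denote the relative
class number divided by the product of the Hasse unit index and the number of
roots of unity. For a CM field of degree~$2d$, the analytic class number
formula says that $\mu$ is $2^{-d}$ times the value at $0$ of the
$L$-function of its quadratic character. The $L$-function for $K$ is the
product of those for $L$ and~$E$, so $\mu(K)=\mu(L)\mu(E)$. Since $E^+$ has
narrow class number~$1$, we have $\mu(L)=h(\calO_L)/w(\calO_L)$ and
$\mu(E)=1/14$. Thus
\begin{equation}
\label{EQ:m}
m(R)=\frac{h(B)}{7w(B)}
\end{equation}
when $B$ is maximal.

Now let $B$ have conductor~$\frakf$. The ring $R$ is \'etale over~$R^+$, so
the norm is surjective on local units. The id\`elic description of
$\frakC(R)$ then shows that $m(R)/m(\calO_K)$ is the index of the norm-one
units of $\widehat R$ in those of~$\widehat\calO_K$. This index is
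$$\frac{[\widehat\calO_K^*:\widehat R^*]}
       {[\widehat\calO_{K^+}^*:(\widehat R^+)^*]}
  =N\frakf\prod_{\frakl\mid\frakf}
     \Big(1-\frac{\chi_L(\frakl)}{N\frakl}\Big)
  =[\widehat\calO_L^*:\widehat B^*],$$
where $\chi_L$ is the character of~$L/E^+$. The right-hand side
of~\eqref{EQ:m} changes by the same factor, so~\eqref{EQ:m} holds for
all~$B$. The theorem now follows from~\eqref{EQ:mass}.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{C:many}}]
The coset $3\varpi^n+\varpi^{n+1}\ZZ[\varpi]$ is a union of translates of the
lattice $7^{\lceil(n+1)/3\rceil}\ZZ[\varpi]$. It therefore contains an element
$S$ whose three conjugates are less than $2\sqrt q$ and are within
$O(q^{1/3})$ of it. For large~$q$, Theorem~\ref{T:cubic} shows that
$S=S(a,b)$ for some $a$ and~$b$, and the curve $y^7-y=ax^3+bx$ has
$q+1+2\Tr_{E^+/\QQ}S$ rational points. We enlarge $c$ to account for the
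remaining~$q$.
\end{proof}

\end{document}
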